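\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Finite groups with a metacyclic Frobenius group of automorphisms of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$, and let $C_G(H)$ be nilpotent of class $c$. We prove, with no assumption on the orders of $G$ and $FH$, that $G$ has a nilpotent characteristic subgroup whose class is bounded in terms of $c$ and $|H|$ and whose index is bounded in terms of $|C_G(F)|$ and $|H|$. If $|C_G(F)|$ and $|H|$ are coprime, then the index is bounded in terms of $|C_G(F)|$ alone. Khukhro and Makarenko obtained such a subgroup for coprime actions, with index depending also on $c$ and $|F|$. Examples show that none of the remaining parameters can be omitted.
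\end{abstract}

\section{Introduction}

Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act by automorphisms on a finite group $G$, and let $C_G(H)$ be nilpotent of class $c$. Khukhro, Makarenko, and Shumyatsky \cite{kms} proved that if $C_G(F)=1$, then $G$ is nilpotent of $(c,|H|)$-bounded class, and they showed that this fails for non-cyclic kernels. (A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$.) Their theorem extended the solution of Mazurov's problem on double Frobenius groups given in \cite{ms}.

When $F$ has fixed points, one looks for a subgroup of $(c,|H|)$-bounded class and small index. Khukhro and Makarenko found such a subgroup, of $(c,|C_G(F)|,|F|)$-bounded index, in two cases: when $(|G|,|FH|)=1$ \cite{km13}, and when $G$ and $F$ are $p$-groups for the same prime $p$ \cite{km15}. In \cite{km15} they left open the problem of combining these results without assumptions on the orders. We solve this problem, and also remove both $|F|$ and $c$ from the bound for the index.

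\begin{theorem}\label{main}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ act on a finite group $G$. Let $m=|C_G(F)|$, and let $C_G(H)$ be nilpotent of class at most $c$. Then $G$ has a nilpotent characteristic subgroup of $(c,|H|)$-bounded class and of $(m,|H|)$-bounded index. If $(m,|H|)=1$, then the index can be bounded in terms of $m$ alone.
\end{theorem}

In particular, under the hypotheses of \cite[Theorem~1.1]{km13} the index depends only on $|C_G(F)|$.

The lists of parameters in Theorem~\ref{main} cannot be shortened. Example~\ref{ex} has $m=3$, $c=1$, and Fitting subgroup of index $2^{|H|}$, so in general the index must depend on $|H|$. Direct powers of this example show that it must depend on $m$. If $C_G(F)=1$, then the direct power $G^t$ has the same parameters as $G$, and each of its subgroups of index less than $2^t$ maps onto $G$. So the bound for the class cannot be smaller than in the fixed-point-free case, where it must depend on $c$ and, by a theorem of Iusa \cite{iusa}, on $|H|$. We make no claim about the best bounding functions. Our bounds for the index are not explicit, since one step uses ultraproducts.

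The proof has two parts. In \S\,\ref{s-n} we bound the index of the Fitting subgroup. For coprime actions a bound in terms of $m$ and $|F|$ was obtained in \cite[Theorem~2.1]{km13}, and Ercan and G\"ulo\u{g}lu \cite{eg} extended it to higher terms of the Fitting series. Those results allow non-cyclic kernels. They rest on a theorem of Hartley and Isaacs, which brings in $|F|$. We use instead identities in group rings that involve only $2|H|$ conjugates of $H$. One consequence is that, for a coprime action with cyclic kernel, $[G,F]$ is nilpotent, however large $C_G(F)$ may be.

The second part concerns $p$-groups and depends on the following result.

\begin{theorem}\label{lie}
Let a Frobenius group $FH$ with cyclic kernel $F$ and complement $H$ of order $q$ act on a finite Lie ring $L$. Suppose that $|C_L(F)|\le b$ and that $C_L(H)$ has an additive subgroup $C$ of index at most $b$ such that every commutator of weight $c+1$ in elements of $C$ is zero. Then for some $(c,q)$-bounded number $T$ the following hold.

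{\rm (a)} The additive group $\g_T(L)$ has $(b,c,q)$-bounded exponent.

{\rm (b)} If $pL=0$ for a prime $p$, then $L$ has a subspace of $(b,c,q,p)$-bounded codimension in whose elements every commutator of weight $2T-1$ is zero.
\end{theorem}

Here $F$ need not act semisimply and its order is unrestricted, so the eigenspace decomposition used in \cite{km13,km15} is not available. In \S\,\ref{s-l} we first extend the Lie ring theorem of \cite{kms} to certain infinite kernels. It follows that a commutator of weight $T$ vanishes on the common zeros of boundedly many multilinear forms. We then pass from this set of zeros to a subspace by Ramsey's theorem and a collecting process. The collecting process comes from Khukhro's method of graded centralizers \cite{kh90,km13}. The last passage is related to the theorem of Eberhard and Shumyatsky \cite{es} that groups which are probabilistically of class $2$ are virtually of class $4$, although we do not use that theorem.

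In \S\,\ref{s-g} we return to groups, treating in turn bounded class, bounded derived length, and the general case.

\section{Almost nilpotency}\label{s-n}

Unless stated otherwise, $FH$ is a finite Frobenius group with kernel $F=\langle\f\rangle$ of order $n$ and complement $H$ of order $q$. Then $H$ is cyclic, every prime divisor of $n$ exceeds $q$, and $FH/F_1$ is a Frobenius group for every $F_1<F$. We put $\s=\sum_{g\in H}g$. Actions are on the right and need not be faithful, and ``invariant'' means $FH$-invariant. The Fitting subgroup of $G$ is denoted by $F(G)$.

\begin{theorem}\label{fit}
Let $FH$ act on a finite group $G$ with $C_G(H)$ nilpotent, and let $m=|C_G(F)|$.

{\rm (a)} The index $|G:F(G)|$ is $(m,q)$-bounded.

{\rm (b)} If $(m,nq)=1$, then this index is $m$-bounded.

{\rm (c)} If $(|G|,nq)=1$, then $[G,F]$ is nilpotent.
\end{theorem}

We use freely the usual properties of coprime action, as well as the inequality $|C_{X/Y}(F)|\le|C_X(F)|$ for a normal invariant subgroup $Y$ of a finite group $X$, which holds because $F$ is cyclic. We also use the fact that a finite $\F_pFH$-module $V$ with $C_V(F)=0$ is free over $\F_pH$ \cite[Lemma~2.5]{kms}.

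\begin{lemma}\label{cover}
Let $FH$ act on a finite group $X$, let $Y$ be a soluble normal invariant subgroup, and let $i=|C_{X/Y}(H):C_X(H)Y/Y|$.

{\rm (a)} We have $i\le|Y|$. If $Y$ is nilpotent, then $i\le|C_Y(F)|$.

{\rm (b)} If $|C_X(F)|$ is coprime to $nq$, then $i=1$ and $|C_{X/Y}(F)|$ divides $|C_X(F)|$.
\end{lemma}

\begin{proof}
Take a series of $Y$ that consists of normal invariant subgroups of $X$ and has elementary abelian factors $V$. Factoring out one term at a time, we obtain $i\le\prod|H^1(H,V)|$ from the exact cohomology sequence. Since $H$ is cyclic, $|H^1(H,V)|\le|V|$.

Let $V$ be a $p$-group. If $p\nmid q$, then $H^1(H,V)=0$. If $p\mid q$, then $p\nmid n$ and $V=C_V(F)\oplus[V,F]$ with $[V,F]$ free over $\F_pH$, so $|H^1(H,V)|\le|C_V(F)|$. For nilpotent $Y$ the product of the $|C_V(F)|$ over the factors with $p\mid q$ is at most $|C_Y(F)|$, by coprime action. This proves (a).

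In (b) let $V$ be the lowest factor. Either $p\nmid nq$ or $C_V(F)=1$. In both cases $H^1(F,V)=H^1(H,V)=0$. So the fixed points of $F$ and of $H$ lift from $X/V$ to $X$, and induction applies.
\end{proof}

\begin{lemma}\label{window}
{\rm (a)} For every $\Z FH$-module $A$ and every $j$,
\[
A(\f-1)^{q-1}\subseteq\sum_{i=j}^{j+q-1}C_A(H)\f^i .
\]
Hence, if $A$ is finite, $|C_A(F)|\le m$, and $C$ has index at most $b$ in $C_A(H)$, then $\sum_{i=j}^{j+q-1}C\f^i$ has index at most $m^{q-1}b^q$ in $A$.

{\rm (b)} If a subgroup $D$ of $FH$ does not contain $F$, then there is $j$ with $0\le j\le q$ such that $D\cap H^{\f^i}=1$ whenever $j\le i<j+q$.
\end{lemma}

\begin{proof}
(a) Write elements of $\Z FH$ as $\xi=\sum_{g\in H}\xi_g g$ with $\xi_g\in\Z F$. The operation $\xi\mapsto\f^{g^{-1}}\xi-\xi\f$ removes the term with $g$, creates no new terms, and multiplies $\xi_1$ by $\f^{g^{-1}}-\f$. Applying it to $\s$ for all $g\ne1$ in turn, we get
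\[
\prod_{g\ne1}(\f^{g^{-1}}-\f)\in\sum_{i=0}^{q-1}\Z F\,\s\f^i .
\]
Each factor on the left divides $\f-1$ in $\Z F$, because $\f^{g^{-1}}\f^{-1}$ generates $F$. The inclusion follows for $j=0$, and hence for all $j$. For the last assertion note that $|A:A(\f-1)^{q-1}|\le m^{q-1}$.

(b) Let $F_1\ge D\cap F$ be a subgroup of prime index $\ell$ in $F$. The image of $D$ in the Frobenius group $FH/F_1$ meets the kernel trivially. So it is abelian and lies in a single complement. Therefore all $i$ with $D\cap H^{\f^i}\ne1$ are congruent modulo $\ell$, and $\ell>q$. If there is such an $i$ with $0\le i<q$, take $j=i+1$; otherwise take $j=0$.
\end{proof}

\paragraph{Actions of abelian groups.}
Let $\Gamma$ be the free product of $H$ and an infinite cyclic group, whose generator we also denote by $\f$. It acts through $FH$ on any group on which $FH$ acts. We consider modules over $\Gamma$, and not only over $FH$, because in Proposition~\ref{small} we shall need a group ring that does not depend on $n$.

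Let $FH$ act on an abelian group $A$, and let $M$ be a $\Gamma$-module. We treat two situations together. In the first, $A$ acts on $M$ as a group and $\rho(a)$ is the operator $a-1$. In the second, $A$ acts on $M$ as an abelian Lie ring and $\rho(a)$ is the operator $a$. In both we assume that $\rho(a^y)=y^{-1}\rho(a)y$ for $y\in\Gamma$. For a subgroup $C\le C_A(H)$ we put, in additive notation,
\[
A_C=[A,F]\cap\bigcap_{j=0}^{q}\ \sum_{i=j}^{j+q-1}C\f^i .
\]
By Lemma~\ref{window}(a), for finite $A$ the index $|A:A_C|$ is bounded in terms of $|C_A(F)|$, $|C_A(H):C|$, and $q$. If $C=C_A(H)$, then $A_C\supseteq A(\f-1)^{q-1}$ for any $A$.

\begin{lemma}\label{ab}
If $M\s\rho(C)^c=0$, then $M\rho(A_C)^{\kappa}=0$, where $\kappa=2cq^{2q+1}$.
\end{lemma}

\begin{proof}
Let $R$ be the commutative unital subring of $\operatorname{End}M$ generated by $\rho(A)$. For $B\le A$ let $I(B)$ be the ideal of $R$ generated by $\rho(B)$. Then $I(B+B')=I(B)+I(B')$, and $I([A,g])$ is generated by the elements $u-u^g$ with $u\in\rho(A)$.

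Let $z$ be a product of $c$ elements of $\rho(C)$, so that $\sum_{g\in H}gz=0$ in $\operatorname{End}M$. For $u\in R$ the operation $\xi\mapsto u\xi-\xi u^g$, applied to a sum $\sum_{y\in H}y\xi_y$ with $\xi_y\in R$, multiplies each $\xi_y$ by $u^y-u^g$. Doing this for all $g\ne1$, with arbitrary elements $u=u_g$, gives $z\prod_{g\ne1}(u_g-u_g^g)=0$. Thus
\begin{equation}\label{rel}
I(C)^c\prod_{g\ne1}I([A,g])=0 .
\end{equation}

For $0\le i<2q$ let $\mathcal B_i$ be the list of the $q$ subgroups $C\f^i$ and $[A,g^{\f^i}]$, $1\ne g\in H$. Put $P_i=\prod_{B\in\mathcal B_i}I(B)$. Conjugating \eqref{rel} by $\f^i$, we get $P_i^c=0$.

For every choice of $B_i\in\mathcal B_i$ we have $A_C\subseteq\sum_iB_i$. Indeed, let $D$ be generated by the elements $g^{\f^i}$ that occur in this choice. If $D\ge F$, then the sum contains $[A,F]$. Otherwise, by Lemma~\ref{window}(b), $B_i=C\f^i$ for $q$ consecutive values of $i$.

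Multiplying over all $q^{2q}$ choices, we obtain
\[
I(A_C)^{q^{2q}}\subseteq\prod_{(B_i)}\ \sum_iI(B_i)\subseteq\sum_iP_i .
\]
To see the second inclusion, expand the product. If some term missed a member of every list, then these members would form a choice, and the corresponding factor would contribute one of them to the term. Finally, $(\sum_iP_i)^{2qc}=0$.
\end{proof}

\paragraph{Actions of groups of prime-power order.}
For groups of class $2$ we need a non-commutative version of the same elimination.

\begin{lemma}\label{indep}
Let $Q$ be a finite $r$-group of linear transformations of a non-zero space over a field of characteristic other than $r$. Suppose that $Q'$ consists of scalars and $|Q'|\le r$, so that $W=Q/Z(Q)$ is a symplectic space over $\F_r$. Let $g_1,\dots,g_t$ be invertible transformations normalizing $Q$ such that $\dim[W,g_i]>2(i-1)$ for all $i$. Then $1+g_1+\dots+g_t\ne0$.
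\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_t\in Q$ successively so that $[y_i,y_j]=[y_i^{g_i},y_j^{g_j}]$ for $j<i$ and the images of the $[y_i,g_i]$ in $W$ are linearly independent. This is possible: the first requirement confines the image of $y_i$ to a subspace of codimension at most $i-1$, and $g_i-1$ maps this subspace onto one of dimension greater than $i-1$.

The linear operators $\theta_i\colon\xi\mapsto y_i^{-1}\xi y_i^{g_i}$ commute by the first requirement, and $\theta_i(g_i)=g_i$. So $\prod_i(1-\theta_i)$ kills every $g_i$. By the second requirement it maps $1$ to $1$ plus a linear combination of non-central elements of $Q$. Averaging over conjugation by $Q$ kills these elements and fixes $1$. Hence the image of $1+g_1+\dots+g_t$ is not zero.
\end{proof}

The analysis of homogeneous components in the next proof follows the pattern of \cite[Theorem~2.7(c)]{kms} and \cite[\S\,2]{km13}.

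\begin{proposition}\label{rep}
Let $FH$ act on a finite $r$-group $Q$ with $|C_Q(F)|\le m$. Let $\mathcal V$ be a family of $Q\Gamma$-modules, over fields of characteristics other than $r$, on whose direct sum $Q$ acts faithfully. Suppose that a subgroup $C$ of index at most $b$ in $C_Q(H)$ centralizes $V\s$ for every $V\in\mathcal V$.

{\rm (a)} The order of $Q$ is $(m,b,q)$-bounded.

{\rm (b)} If $C=C_Q(H)$ and $|C_Q(F)|$ is coprime to $nq$, then $[Q,F]=1$.
\end{proposition}

\begin{proof}
Assume that $Q\ne1$ and that the fields are algebraically closed. If $A$ is an abelian invariant subgroup, then $A_{C\cap A}$ acts unipotently on each $V$ by Lemma~\ref{ab}, and so $A_{C\cap A}=1$. Hence $|A|$ and $r$ are $(m,b,q)$-bounded. In case (b) we get $A(\f-1)^{q-1}=0$. Taking $A=Z(Q)$, we see that $C_Q(F)\ne1$ in that case. So then $r\nmid nq$, and $F$ centralizes every abelian invariant subgroup.

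Let $Q_1$ be a critical subgroup of $Q$ \cite[Theorem~5.3.11]{gor}. It is characteristic, $Q_1/Z(Q_1)$ is elementary abelian, $C_Q(Q_1)\le Q_1$, and every non-trivial $r'$-automorphism of $Q$ is non-trivial on $Q_1$. We may replace $Q$ by $Q_1$ in (a), and by $[Q_1,F]$ in (b). Thus we assume that $Q/Z$ and $Q'$ are elementary abelian, where $Z=Z(Q)$. In (b) we also have $[Z,F]=1$ and $C_{Q/Q'}(F)=1$.

Decompose each $V$ into the eigenspaces $V_\lambda$ of $Z$, and consider some $V_\lambda\ne0$. Let $H_\lambda$ be the stabilizer of the character $\lambda$ in $H$, and put
\[
Z_\lambda=\{y\in Q\mid[y,Q]\le\ker\lambda\},\qquad W=Q/Z_\lambda .
\]
The intersection of all the $Z_\lambda$ is $Z$. The form $\lambda([\,\cdot\,,\cdot\,])$ makes $W$ a symplectic $\F_r$-space, and $H_\lambda$ preserves it. For $x\in C$ with image $\bar x\in W$, put $W_x=\bar x^\perp/\langle\bar x\rangle$. We claim:

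\medskip\noindent
$(*)$ \emph{If the non-trivial elements $g_1,\dots,g_t$ of $H_\lambda$ can be numbered so that $\dim[W_x,g_i]>2(i-1)$ for all $i$, then $x$ centralizes $V_\lambda$.}
\medskip

Indeed, taking the $\lambda$-component of $v\s(x-1)=0$ for $v\in V_\lambda$ gives $v(1+g_1+\dots+g_t)(x-1)=0$. Suppose that $x$ has an eigenspace $U\ne0$ in $V_\lambda$ with eigenvalue other than $1$. Then $U$ is $H_\lambda$-invariant and $1+g_1+\dots+g_t=0$ on $U$. The preimage of $\bar x^\perp$ in $Q$ acts on $U$ as a group with central quotient $W_x$. This contradicts Lemma~\ref{indep}.

(a) Since $|Z|$ is bounded, there are boundedly many subgroups $Z_\lambda$, and it suffices to bound $|W|$. Suppose that $C^{\f^i}$ centralizes $V_\lambda$ for $q$ consecutive values of $i$. Then these subgroups lie in $Z_\lambda$. The image of $C$ has index at most $b|Z|$ in $C_{Q/Z}(H)$ by Lemma~\ref{cover}(a). So Lemma~\ref{window}(a), applied to $Q/Z$, bounds $|W|$.

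If $F$ does not fix $\lambda$, we are in this situation. Indeed, by Lemma~\ref{window}(b) the character of $V_\lambda\f^{-i}$ has trivial stabilizer in $H$ for $q$ consecutive values of $i$, and $C$ centralizes these spaces by $(*)$.

Now let $F$ fix $\lambda$. If $\dim[W,g]\le2q$ for some $1\ne g\in H_\lambda$, then $|W|\le mr^{4q}$, since $[W,F]\le[W,g]+[W,g^\f]$. Otherwise $(*)$ applies to every $x\in C$, since $\dim[W_x,g]\ge\dim[W,g]-2$. Then $C$ and all its conjugates $C^{\f^i}$ centralize $V_\lambda$, and again $|W|$ is bounded.

(b) We show that $C\le Z_\lambda$. We may assume that $W\ne0$ and, by $(*)$, that $H_\lambda=\langle h\rangle$ has order $t+1>1$. Here $F$ fixes $\lambda$ and $C_W(F)=0$. So $W$ is a free $\F_rH_\lambda$-module, of rank $d=\dim C_W(H_\lambda)$. As $r\nmid q$, the space $W$ is the orthogonal sum of $C_W(H_\lambda)$ and $[W,H_\lambda]$. Hence $d$ is even, so $d\ge2$. Moreover, $W_x$ contains a copy of $[W,H_\lambda]$, because $\bar x\in C_W(H_\lambda)$. For $g_i=h^{t+1-i}$ we obtain
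\[
\dim[W_x,g_i]\ge d\bigl(t+1-\gcd(t+1-i,\,t+1)\bigr)\ge2i ,
\]
and $(*)$ gives $C\le Z_\lambda$. Therefore $C\le Z$, that is, $C_{Q/Z}(H)=1$. But $Q/Z$ is a free $\F_rH$-module. So $Q=Z$, and $[Q,F]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fit}]
In this proof ``bounded'' means $(m,q)$-bounded in case (a) and $m$-bounded in case (b). Put $Y=F(G)$. Fix a prime $r$, and let $Q=X/Y=O_r(G/Y)$. Let $V$ be the Frattini quotient of $O_{r'}(Y)$, and let $\mathcal V$ consist of the Sylow subgroups of $V$. The group $Q$ acts faithfully on $V$, since the preimage of the kernel is a nilpotent normal subgroup of $G$.

Let $C_0$ be the image of $C_X(H)$ in $Q$, and let $V_0$ be the image of $C_{O_{r'}(Y)}(H)$ in $V$. By Lemma~\ref{cover} they have index at most $m$ in $C_Q(H)$ and $C_V(H)$, respectively. Since $C_G(H)$ is nilpotent, $C_0$ centralizes $V_0$. The centralizer $C$ of $C_V(H)/V_0$ in $C_0$ has index at most $m\cdot m!$ in $C_Q(H)$, and it centralizes $C_V(H)$ by coprime action. By Proposition~\ref{rep}(a), $|Q|$ is $(m,q)$-bounded for every $r$, and hence so is $|F(G/Y)|$.

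If $(m,nq)=1$, then $C=C_Q(H)$ and $|C_Q(F)|$ divides $m$, by Lemma~\ref{cover}(b). So $F$ centralizes $F(G/Y)$ by Proposition~\ref{rep}(b), and $|F(G/Y)|\le m$.

In case (c) the group $G$ is soluble, as it admits a coprime action with nilpotent fixed-point subgroup \cite{wc}. Hence $F(G/Y)$ contains its centralizer, which contains $[G/Y,F]$. So $[G/Y,F]=[G/Y,F,F]=1$, and (c) is proved.

Let $R$ be the soluble radical of $G$. We have shown that $|R/Y|$ is bounded. By Lemma~\ref{cover}, $C_{G/R}(H)$ has a nilpotent subgroup of index at most $b$, where $b=m|R/Y|$ in case (a) and $b=1$ in case (b). It remains to bound the order of the socle of $G/R$, which is a direct product of non-abelian simple groups.

Let $E$ be the product of the simple factors that lie in regular $H$-orbits. Then $C_E(H)$ is a direct product of simple groups, one for each orbit. So $|C_E(H)|\le b!$ and $|E|\le(b!)^q$; in case (b) this gives $E=1$. By Lemma~\ref{window}(b), every factor not normalized by $F$ lies in $E^{\f^j}$ for some $0\le j\le q$.

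The automorphism $\f$ has non-trivial fixed points in every factor that it normalizes \cite{row}. So there are at most $\log_2m$ such factors. Let $S$ be one of them that is not in $E$. It is normalized by some $1\ne g\in H$, and $F=[F,g]$. Hence the automorphism $\bar\f$ induced on $S$ lies in $(\operatorname{Aut}S)'$, and its order is at most $m|(\operatorname{Out}S)'|$. By Hartley's theorem \cite{hart}, the order of a finite simple group is bounded in terms of the order of any automorphism and the number of its fixed points. So it suffices to bound $|(\operatorname{Out}S)'|$ in terms of $m$.

By the classification, $|(\operatorname{Out}S)'|\le12$ unless $S$ is $PSL_d(u)$ or $PSU_d(u)$. In those cases $|(\operatorname{Out}S)'|\le\delta=\gcd(d,u\mp1)$, and $\bar\f$ lies in $PGL_d(u)$ or $PGU_d(u)$, where its centralizer has order at most $m\delta$. Its centralizer in the algebraic group $PGL_d$ has dimension at least $d-1$, and a connected linear algebraic group of dimension $e$ over $\F_u$ has at least $(u-1)^e$ rational points. So $(u-1)^{d-1}\le m\delta$. Since $\delta\le d$ and $\delta\le u+1$, this bounds $\delta$ in terms of $m$.
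\end{proof}

\begin{example}\label{ex}
Let $q>1$ be a power of $3$. By Zsigmondy's theorem there is a prime $n$ modulo which $2$ has order $q$. Let $A$ be the additive group of $\F_{2^q}$, and let $F\le\F_{2^q}^*$ have order $n$. Let $V$ be the $\F_3$-space with basis $\{v_f\mid f\in F\}$, on which $a\in A$ acts by $v_f\mapsto(-1)^{\operatorname{Tr}(a/f)}v_f$. Since $F$ spans $\F_{2^q}$ over $\F_2$, this action is faithful. So $G=V\rtimes A$ has $|G:F(G)|=2^q$.

An element $y\in F$ acts on $G$ by $a\mapsto ay$, $v_f\mapsto v_{fy}$. Then $C_G(F)$ has order $3$ and is generated by $v=\sum_fv_f$. Define the automorphism $\tau$ by $a\mapsto a^2$, $v_f\mapsto v_{f^2}$, and let $h$ be $\tau$ followed by conjugation by $v$. This conjugation has order $3$ and commutes with $\tau$ and $F$. So $F\langle h\rangle$ is a Frobenius group with complement of order $q$.

A fixed point of $h$ outside $V$ would have the form $ut$, where $u\in V$ and $t\in A$ is the identity element of the field. We would then have $u=u^\tau-v+v^t$. As $\operatorname{Tr}(1)=1$, the coefficients of $v_1$ on the two sides differ by $2$, a contradiction. Thus $C_G(h)\le V$ is abelian. The core of a nilpotent subgroup of $G$ lies in $V$. So the least index of a nilpotent subgroup tends to infinity with $q$, although $m=3$ and $c=1$.
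\end{example}

\section{Lie ring theorem}\label{s-l}

Commutators are left-normed unless stated otherwise, and $[N]=\{1,\dots,N\}$. For a tuple $x$ and a set $I$ of indices we write $x_I=(x_i)_{i\in I}$. We rely on the following result.

\begin{theorem}[Khukhro, Makarenko, Shumyatsky {\cite[\S\,5]{kms}}]\label{kms}
There is a number $f=f(c,q)$ with the following property. If $FH$ acts on a finite group or a Lie algebra $X$, with $C_X(F)$ trivial and $C_X(H)$ nilpotent of class at most $c$, then $X$ is nilpotent of class at most $f$.
\end{theorem}

\begin{lemma}\label{collect}
Let $1\le j_1<\dots<j_t\le N$. In any Lie ring, $[x_1,\dots,x_N]$ is an integer linear combination of commutators $[u_1,\dots,u_t,\dots]$. Here the $u_i$ are multilinear commutators, with arbitrary bracketing, in pairwise disjoint sets of the variables, and the greatest index occurring in $u_i$ is $j_i$.
\end{lemma}

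\begin{proof}
Put $u_1=[x_1,\dots,x_{j_1}]$. Move $x_{j_2}$ to the left, until it follows $u_1$, by the formula $[a,y,u]=[a,u,y]+[a,[y,u]]$. In each additional summand $[y,u]$ takes over the role of the moving entry $u$. Then treat $x_{j_3},\dots,x_{j_t}$ in the same way. A moving entry absorbs only variables with smaller indices.
\end{proof}

\paragraph{Infinite kernels.}
Until the end of the proof of Proposition~\ref{inf}, let $H$ be a cyclic group of order $q>1$ acting on an arbitrary abelian group $F$ so that

\smallskip
(F1) the map $y\mapsto y^{-1}y^g$ is onto $F$ for every $1\ne g\in H$;

(F2) $F/F^e$ is cyclic for every positive integer $e$.
\smallskip

\noindent We consider Lie algebras on which $FH$ acts so that, identically,
\begin{equation}\label{trace}
[x_1\s,x_2\s,\dots,x_{c+1}\s]=0 .
\end{equation}

For an algebraically closed field $K$, let $\hat F=\operatorname{Hom}(F,K^*)$, written additively. We call its elements \emph{characters}, and we say that $x$ has character $a$ if $xy=a(y)x$ for all $y\in F$. The group $H$ acts on $\hat F$ so that $xg$ then has character $ag$. By (F1), $g-1$ is injective on $\hat F$ for $1\ne g\in H$. Hence a generator of $H$ is annihilated by the $q$th cyclotomic polynomial, and $\hat F$ is a module over $\Z[\zeta]$, where $\zeta$ is a primitive $q$th root of unity. By (F2), every finite subgroup of $\hat F$ is cyclic, and its order is invertible in $K$.

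Put $s=\kappa^f$, with $\kappa$ as in Lemma~\ref{ab} and $f$ as in Theorem~\ref{kms}.

\begin{lemma}\label{module}
Let $FH$ act on a finite-dimensional Lie algebra $\cL$ over $K$ so that $F$ is diagonalizable and \eqref{trace} holds. Let $\cY$ be an invariant subalgebra with $C_{\cY}(F)=0$. Then $[\cL,\cY,\dots,\cY]=0$, where $\cY$ occurs $s$ times.
\end{lemma}

\begin{proof}
First we replace $F$ by a finite cyclic group. The $\Z[\zeta]$-module $B$ generated by the characters occurring in $\cL$ is finitely generated, so its torsion submodule $B_0$ is finite and is a direct summand. There is a homomorphism $B\to\Z[\zeta]$ that is non-zero on each of the finitely many non-torsion characters occurring in $\cL$. Compose it with a ring homomorphism $\Z[\zeta]\to\F_\ell$, where $\ell\equiv1\pmod q$ is a large prime. We obtain an $H$-homomorphism $B\to\bar B=B_0\oplus\F_\ell$ that kills no non-zero character occurring in $\cL$.

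The group $\bar B$ is cyclic, its order is invertible in $K$, and non-trivial elements of $H$ act on it without non-zero fixed points. The induced $\bar B$-grading of $\cL$ defines an action of the finite Frobenius group $\bar FH$, where $\bar F=\operatorname{Hom}(\bar B,K^*)$, and $C_{\cY}(\bar F)=0$.

The group $H$ permutes the grading components of $\cY$ in regular orbits. So $C_A(H)=A\s$ for every $\bar FH$-invariant section $A$ of $\cY$. By \eqref{trace} and Theorem~\ref{kms}, $\cY$ is nilpotent of class at most $f$.

The $\cY$-module $M=\cL$ satisfies $M\s(\cY\s)^c=0$. Let $A$ be the last non-zero term of the lower central series of $\cY$, and let $C=A\s$. Then $A_C=A$, and Lemma~\ref{ab} gives $MA^\kappa=0$. Each factor $MA^i/MA^{i+1}$ is a $\cY/A$-module satisfying the same condition as $M$. Induction on the class gives $M\cY^{\kappa^f}=0$.
\end{proof}

\begin{proposition}\label{inf}
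Let $FH$ act on a Lie algebra $L$ over a field $k$ so that \eqref{trace} holds, and suppose that $L(\f-1)=L$ for some $\f\in F$. Then $\g_T(L)=0$, where $T=2(c+1)s$.
\end{proposition}

\begin{proof}
Let $\Lambda_N$ be the group algebra over $k$ of the direct product of $N$ copies of $F$. It acts on multilinear maps $L^N\to L$ through the substitutions $x_i\mapsto x_iy_i$, $y_i\in F$. Let $\fa_N$ be the annihilator in $\Lambda_N$ of the map $[x_1,\dots,x_N]$.

A \emph{zero} of $\fa_N$ is a tuple $a=(a_1,\dots,a_N)$ of characters, with values in some algebraically closed field $K\supseteq k$, such that the induced homomorphism $\Lambda_N\to K$ kills $\fa_N$. Its \emph{rank} is the rank of the $\Z[\zeta]$-module generated by the $a_i$. We shall prove two assertions.

\smallskip
(A) Every zero has rank at most $c$.

(B) If $N>(c+1)s$ and $\fa_N$ has a zero of rank $d$, then for some $N'>N-s$ the ideal $\fa_{N'}$ has a zero of rank greater than $d$.
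\smallskip

\noindent These suffice. If $\g_T(L)\ne0$, then $\fa_T$ is a proper ideal and so has a zero. Applying (B) $c+1$ times, we contradict (A).

\emph{The algebra of a zero.} Let $a$ be a zero of $\fa_N$ of rank $d$. For $\emptyset\ne I\subseteq[N]$ let $W_I$ be the $k$-span of the maps $L^I\to L$ given by commutators in elements $x_ig_i$, with $g_i\in FH$, in which each $i\in I$ occurs exactly once. Under substitutions, $W_I$ is a finitely generated module over the group algebra $\Lambda_I$ of the product of the copies of $F$ indexed by $I$. The group $FH$ acts on the values of the maps, and this action commutes with substitutions. Make $K$ a $\Lambda_I$-algebra by means of $a_I$, and put
\[
\cL_I=W_I\otimes_{\Lambda_I}K,\qquad\cL=\bigoplus_I\cL_I .
\]
The pointwise commutator induces products $\cL_I\times\cL_J\to\cL_{I\cup J}$ for disjoint $I,J$. We define the product to be zero when $I\cap J\ne\emptyset$.

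Then $\cL$ is a finite-dimensional Lie algebra over $K$ with an action of $FH$. It satisfies every multilinear identity of $L$ with operators from $FH$, in particular \eqref{trace}. The image $\xi_i\in\cL_{\{i\}}$ of the identity map has character $a_i$, and the elements $\xi_ig$, $g\in H$, generate $\cL$. So $F$ is diagonalizable on $\cL$.

The annihilator of $W_{[N]}$ lies in $\fa_N$, and hence in the kernel of $\Lambda_N\to K$. By Nakayama's lemma, $\cL_{[N]}\ne0$. After renumbering the indices, we therefore have
\[
[z_1,\dots,z_N]\ne0\qquad\text{for some }z_i=\xi_ig_i,\quad g_i\in H .
\]
The characters $b_i=a_ig_i$ of the $z_i$ generate a module of rank $d$. Let $j_1<\dots<j_d$ be the indices $j$ for which the rank of $b_1,\dots,b_j$ exceeds that of $b_1,\dots,b_{j-1}$.

\emph{Proof of} (A). Suppose that $d>c$. By Lemma~\ref{collect} there is a non-zero commutator $[u_1,\dots,u_{c+1}]$ in which the character $e_i$ of $u_i$ is $b_{j_i}$ plus a sum of characters $b_j$ with $j<j_i$. The $e_i$ are linearly independent over $\Z[\zeta]$. Hence in the expansion of $[u_1\s,\dots,u_{c+1}\s]=0$ the only summand with character $\sum e_i$ is $[u_1,\dots,u_{c+1}]$. So this summand is zero, a contradiction. (This is the argument behind the ``selective nilpotency'' of \cite{kms}.)

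\emph{Proof of} (B). Since $d\le c$, there is an interval $Y\subseteq\{2,\dots,N\}$ of length $s$ containing none of $j_1,\dots,j_d$. Let $\cY=\bigoplus_{I\subseteq Y}\cL_I$, and let $\mathcal J$ be the ideal of $\cL$ generated by $C_{\cY}(F)$. Lemma~\ref{module}, applied to $\cL/\mathcal J$, gives $[z_1,\dots,z_N]\in\mathcal J$. Hence there is a non-zero commutator
\[
[z,\,z_{i_1}h_1,\dots,z_{i_l}h_l],
\]
where $h_j\in H$, the element $z\in\cL_I$ has character $0$, $I\subseteq Y$, and $\{i_1,\dots,i_l\}=[N]\setminus I$. Put $N'=l+1>N-s$. Each element of $\fa_{N'}$ is a multilinear identity of $L$, and so of $\cL$. Evaluating it on these entries, we see that
\[
e=(0,\,b_{i_1}h_1,\dots,b_{i_l}h_l)
\]
is a zero of $\fa_{N'}$. Its rank is $d$, by the choice of $Y$.

Let $\fp$ be the kernel of the homomorphism $\Lambda_{N'}\to K$ given by $e$, and let $\fp'\subseteq\fp$ be a prime ideal minimal over $\fa_{N'}$. Put $t=(\f,1,\dots,1)$. Since $\f-1$ is surjective on $L$, the element $t-1$ is not a zero divisor modulo $\fa_{N'}$. A minimal prime consists of zero divisors, so $t-1\notin\fp'$.

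An embedding of $\Lambda_{N'}/\fp'$ in an algebraically closed field gives a zero $e'$ of $\fa_{N'}$ with $e'_1(\f)\ne1$. In fact $e_1'(\f)$ is not a root of unity. Otherwise its order $v>1$ would be invertible in $k$, and $1+t+\dots+t^{v-1}\in\fp'\subseteq\fp$ would contradict $t-1\in\fp$.

A linear relation over $\Z[\zeta]$ among the $e_i'$ says that certain group elements are congruent to $1$ modulo $\fp'$. So it also holds among the $e_i$. Thus $e_i'\mapsto e_i$ extends to a surjection of the modules they generate, and its kernel contains the element $e_1'$ of infinite order. Hence $e'$ has rank greater than $d$.
\end{proof}

\paragraph{From multilinear forms to subspaces.}
The next lemma involves neither automorphisms nor Lie products.

\begin{lemma}\label{block}
Let $V$ and $W$ be finite vector spaces over $\F_p$. Let $w\colon V^N\to W$ and $\beta_S\colon V^S\to\F_p^d$, for $\emptyset\ne S\subseteq[N]$, be multilinear maps. Call an index $j$ \emph{bad} for a tuple $x\in V^N$ if $\beta_S(x_S)\ne0$ for some $S$ with $\max S=j$. Suppose that $w(x)=0$ whenever $x$ has at most $N/2$ bad indices. Then $w$ vanishes on $U^N$ for some subspace $U$ of $(p,d,N)$-bounded codimension.
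\end{lemma}

\begin{proof}
Suppose that $w$ vanishes on no $U^N$ with $U$ of codimension less than a large number depending on $p,d,N$. Then we can choose a long sequence of tuples $x^1,x^2,\dots$ with $w(x^t)\ne0$ and with the following property:
\begin{equation}\label{generic}
\parbox{0.82\textwidth}{each $\beta_S$ vanishes whenever one argument is an entry of $x^t$ and all the other arguments are entries of earlier tuples.}
\end{equation}
Indeed, at each step this imposes boundedly many linear conditions on the new entries.

Some linear functional on $W$ is non-zero on at least half of the $w(x^t)$. Composing $w$ with it and discarding the other tuples, we assume that $W=\F_p$. By Ramsey's theorem we can pass to a subsequence, still as long as we need, on which the values $w\bigl((x_i^{t_i})_{i\in[N]}\bigr)$ and $\beta_S\bigl((x_i^{t_i})_{i\in S}\bigr)$ depend only on the order type of $(t_i)$. This order type is the ordered partition $(B_1,\dots,B_l)$ of the index set into the level sets of $i\mapsto t_i$, listed by increasing value.

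Let $R$ be the $\F_p$-algebra whose basis consists of $1$ and the words $X_{B_1}\cdots X_{B_l}$ in which the $B_j$ are pairwise disjoint non-empty subsets of $[N]$. The product is concatenation if all the subsets involved are disjoint, and zero otherwise. Then $R=\bigoplus_SR_S$, where $R_S$ is spanned by the words with $\bigcup B_j=S$. Write $g[S]$ for the component of $g\in R$ in $R_S$. The values above define linear maps $\bar w$ on $R_{[N]}$ and $\bar\beta_S$ on $R_S$. We have $\bar w(X_{[N]})\ne0$. By \eqref{generic}, $\bar\beta_S$ kills every word whose last subset is a singleton.

Let $\mathcal G$ be the finite group generated by the units
\[
g_D=1+\sum_{\emptyset\ne B\subseteq D}X_B,\qquad D\subseteq[N].
\]
Every $g\in\mathcal G$ can be written as $g_{D_1}\cdots g_{D_l}$ with $l\le|\mathcal G|$. Put $y_i=\sum_{t:\,i\in D_t}x_i^t$. Expanding by multilinearity, we get
\begin{equation}\label{realize}
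w(y)=\bar w\bigl(g[[N]]\bigr),\qquad\beta_S(y_S)=\bar\beta_S\bigl(g[S]\bigr)\quad\text{for all }S .
\end{equation}

Every $g\in\mathcal G$ is a product of elements $1+r_B\in\mathcal G$ with $r_B\in R_B$, one for each non-empty $B$, in order of non-increasing $|B|$. To see this, note that the projection $\pi_B$ of $R$ onto $\bigoplus_{S\subseteq B}R_S$ is an algebra homomorphism taking $g_D$ to $g_{D\cap B}$, so it preserves $\mathcal G$. List the non-empty subsets by non-decreasing size. If the components of $g$ at all subsets preceding $B$ vanish, then $\pi_B(g)=1+r_B$. The element $g(1+r_B)^{-1}=g(1-r_B)$ then has zero components at $B$ and at all preceding subsets. Continuing in this way we reach $1$.

Apply this to $g_{[N]}$, and compare the components in $R_{[N]}$. We find that $X_{[N]}$ is a sum of products $r_{B_1}\cdots r_{B_l}$, where $B_1,\dots,B_l$ partition $[N]$ and have non-increasing sizes. The map $\bar w$ is non-zero on one of these products. Let $y$ be the tuple given by \eqref{realize} for the corresponding element $g=(1+r_{B_1})\cdots(1+r_{B_l})$. Then $w(y)\ne0$.

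The component $g[S]$ is zero unless $S$ is a union of some of the $B_j$. If one of those $B_j$ is a singleton, then all words in $g[S]$ end in a singleton, and $\beta_S(y_S)=0$. So every bad index of $y$ is the greatest element of some $B_j$ with $|B_j|\ge2$. There are at most $N/2$ such indices, a contradiction.
\end{proof}

\paragraph{Completion of the proof of the Lie ring theorem.}

\begin{proof}[Proof of Theorem~\ref{lie}]
Let $T$ be as in Proposition~\ref{inf}. Consider a sequence of Lie rings $L_j$, with kernels $F_j=\langle\f_j\rangle$ and subgroups $C_j$, satisfying the hypotheses for fixed $b,c,q$. We identify all the complements with one cyclic group $H$. Let $L^*$, $F^*$, $C^*$, $\f^*$ be the ultraproducts over a non-principal ultrafilter. Then $F^*$ satisfies (F1) and (F2), and both $|L^*:L^*(\f^*-1)|$ and $|C_{L^*}(H):C^*|$ are at most $b$.

(a) If the assertion is false, we can choose the $L_j$ and commutators $u_j\in L_j$ of weight $T$ with $j!\,u_j\ne0$. They define a commutator of weight $T$ of infinite additive order in $L^*$. But $L^*\otimes\Q$ satisfies the hypotheses of Proposition~\ref{inf}, a contradiction.

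(b) We first claim that, for some $(b,c,q,p)$-bounded $d$, there are multilinear maps $\alpha_I\colon L^I\to\F_p^d$, $\emptyset\ne I\subseteq[T]$, such that
\begin{equation}\label{variety}
[u_1,\dots,u_T]=0\quad\text{whenever }\alpha_I(u_I)=0\text{ for all }I .
\end{equation}
If not, choose $L_j$ for which this fails with $d=j$. Call a multilinear map on a power of $L^*$ \emph{internal} if it is an ultraproduct of multilinear maps on the $L_j$. Let $M_I$ be the space of internal maps $(L^*)^I\to L^*$. Make $M=\bigoplus_{\emptyset\ne I\subseteq[T]}M_I$ a Lie algebra, using the pointwise commutator for disjoint index sets and the zero product otherwise. The group $F^*H$ acts on $M$ through its action on values.

Call $\mu\in M_I$ \emph{negligible} if it vanishes on the common zeros of finitely many internal $\F_p$-valued multilinear forms, each in some non-empty subset of the variables indexed by $I$. The negligible maps span an invariant ideal $M_0$, which contains all maps with finite image.

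There is an internal linear map $\psi$ such that $1-\psi(\f^*-1)$ has finite image. So $\mu-\mu\psi(\f^*-1)\in M_0$ for every $\mu\in M_I$, and $\f^*-1$ is surjective on $M/M_0$. Next, the condition that a value of $\mu\s$ lies in $C^*$ is the vanishing of finitely many internal forms. So $[\mu_1\s,\dots,\mu_{c+1}\s]\in M_0$ for all $\mu_i\in M$. By Proposition~\ref{inf}, $\g_T(M)\subseteq M_0$. In particular, the map $[x_1,\dots,x_T]$ is negligible. By \L o\'s's theorem, \eqref{variety} then holds with one value of $d$ for infinitely many $L_j$, a contradiction.

Now put $N=2T-1$ and $w(x)=[x_1,\dots,x_N]$. For $S\subseteq[N]$ let $\beta_S$ be the direct sum of all the maps $\alpha_I(u_I)$, where $I\subseteq[T]$ and the $u_i$, $i\in I$, are multilinear commutators in sets of variables whose index sets partition $S$. There are boundedly many summands.

Suppose that $x$ has at most $N/2$ bad indices in the sense of Lemma~\ref{block}. Then there are indices $j_1<\dots<j_T$ that are not bad. Apply Lemma~\ref{collect} with these indices. In each resulting commutator $[u_1,\dots,u_T,\dots]$, every $\alpha_I(u_I)$ is a component of some $\beta_S(x_S)$ with $\max S=j_{\max I}$, and so it is zero. By \eqref{variety}, $w(x)=0$. Lemma~\ref{block} now gives the required subspace.
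\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s-g}

Fix $N=2T-1$; note that $N>f$. We use two results on nilpotent groups.

By Hall's criterion \cite{hall}, if $K$ is a normal subgroup of class $k$ in a group $X$ and $X/K'$ has class $l$, then $X$ is nilpotent of $(k,l)$-bounded class. By a result of Bruno and Napolitani \cite[Lemma~3]{bn}, a group with a subgroup of index $i$ and class $k$ has a characteristic subgroup of $(i,k)$-bounded index and class at most $k$.

We also note that if a group of order $p^a$, with augmentation ideal $\Delta$, acts on an abelian group $M$ of exponent dividing $p^t$, then
\begin{equation}\label{unip}
M\Delta^{tp^a}=0 .
\end{equation}

\paragraph{Subgroups of bounded class in $p$-groups.}
Let $FH$ act on a finite $p$-group $P$, with $1<|C_P(F)|\le m$ and $C_P(H)$ of class at most $c$. Then $p\le m$. In the following three lemmas $S$ is an invariant section of $P$.

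By Lemma~\ref{cover}(a), for every invariant section $X/Y$ the image of $C_X(H)$ has index at most $m$ in $C_{X/Y}(H)$. Let $M$ be an abelian normal invariant section of an invariant subgroup $X$. Then $C_M(H)$ has a $C_X(H)$-invariant subgroup of index at most $m$ that is covered by $C_X(H)$. Since $C_X(H)$ is a $p$-group of class at most $c$, it follows that
\begin{equation}\label{engel}
M\s(x_1-1)\cdots(x_{c+m}-1)=0\qquad\text{for all }x_i\in C_X(H).
\end{equation}

\begin{lemma}\label{l1}
If $S$ has class at most $k$, then it has a characteristic subgroup of $(m,c,q,k)$-bounded index and of class less than $N$.
\end{lemma}

\begin{proof}
Assume that $k\ge N$. By induction it suffices to find a characteristic subgroup of bounded index and of class less than $k$.

Let $L=\bigoplus_i\g_i(S)/\g_{i+1}(S)$ be the associated Lie ring. Both $L$ and $L/pL$ are direct sums of at most $k$ invariant sections of $P$. They satisfy the hypotheses of Theorem~\ref{lie} with $b=m^k$, if we take for $C$ the sum of the parts of these sections covered by $C_P(H)$. By part (a), $\g_k(S)$ has bounded exponent $p^t$.

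Apply part (b) to $L/pL$, and intersect the resulting subspace with the first summand $S/\Phi(S)$. The preimage $S_1$ of this intersection has bounded index in $S$ and satisfies $\g_k(S_1)\le\g_k(S)^p$. By the Bruno--Napolitani result, applied to $S/\g_k(S)^p$, we may take $S_1$ to be characteristic. Repeating this step $t$ times, we obtain a characteristic subgroup $S_t$ of bounded index with $\g_k(S_t)=1$.
\end{proof}

\begin{lemma}\label{l2}
The conclusion of Lemma~\ref{l1} also holds if $S'$ has class at most $k$.
\end{lemma}

\begin{proof}
Let $S=X/Y$. Put $A=S/S'$ and $M=S'/S''$, and let $C$ be the image of $C_X(H)$ in $A$. The preimage $S_1$ of $A_C$ has $(m,q)$-bounded index in $S$. By \eqref{engel} and Lemma~\ref{ab}, $S_1/S''$ has $(m,c,q)$-bounded class. By Hall's criterion, $S_1$ has $(m,c,q,k)$-bounded class. Replace $S_1$ by a characteristic subgroup of $S$ of bounded index and class, and apply Lemma~\ref{l1}.
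\end{proof}

\begin{lemma}\label{l3}
If $S$ has derived length at most $d$, then it has a characteristic subgroup of $(m,c,q,d)$-bounded index and of class less than $N$.
\end{lemma}

\begin{proof}
By induction on $d$, the group $S'$ has a characteristic subgroup $K$ of bounded index $e$ and of class less than $N$. Put $M=K/K'$, and let $K_1$ be the preimage of $e^{N+1}M$ in $K$. By \eqref{unip}, $S'/K_1$ has bounded class. Lemma~\ref{l2}, applied to $S/K_1$, gives a characteristic subgroup $S_1$ of bounded index in $S$ with $\g_N(S_1)\le K_1$.

Let $\Delta$ be the augmentation ideal of the group $S_1'K/K$, whose order divides $e$. Since $[K,S_1]\le S_1$, we have $M\Delta^N\subseteq e^{N+1}M$. Since $e\Delta\subseteq\Delta^2$, it follows that
\[
M\Delta^{N+1}\subseteq e^{N+1}M\Delta\subseteq M\Delta^{N+2}.
\]
As $\Delta$ acts nilpotently on $M$, we get $M\Delta^{N+1}=0$. Thus $S_1'K/K'$ has bounded class, and so does $S_1'K$ by Hall's criterion. Now Lemma~\ref{l2} applies to $S_1$.
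\end{proof}

The class in Lemma~\ref{l3} does not depend on $d$, and this allows us to remove the restriction on the derived length. The idea of passing to a deep term of the lower central series is also used, in a different form, in \cite{km15}.

\begin{proposition}\label{pgroup}
The group $P$ has a characteristic subgroup of $(m,c,q)$-bounded index and of class less than $N$.
\end{proposition}

\begin{proof}
Let $d$ be least such that $2^{d-1}>N$, and let $B$ be the bound for the index given by Lemma~\ref{l3} for this $d$. Put $Q=\g_B(P)$. Applying Lemma~\ref{l3} to $Q/Q^{(d)}$, we obtain a characteristic subgroup $Q_1$ of index at most $B$ in $Q$ with $\g_N(Q_1)\le Q^{(d)}$.

The section $Q/Q_1$ is normal in $P$ and has order at most $B$, so it is centralized by $\g_B(P)=Q$. Hence $Q'\le Q_1$, and
\[
\g_N(Q')\le Q^{(d)}\le\g_{2^{d-1}}(Q')\le\g_{N+1}(Q').
\]
Since $Q'$ is nilpotent, $\g_N(Q')=1$. Thus $P$ has $(m,c,q)$-bounded derived length, and Lemma~\ref{l3} applies to $P$ itself.
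\end{proof}

\paragraph{Removing $c$ from the index.}
We next make the index smaller, at the price of letting the class depend on $m$.

\begin{proposition}\label{small}
The group $P$ has a normal subgroup of $(m,q)$-bounded index and of $(m,c,q)$-bounded class. If $|C_P(F)|$ is coprime to $nq$, then the index can be taken to be at most $m$.
\end{proposition}

\begin{proof}
Let $K$ be the subgroup given by Proposition~\ref{pgroup}. Put $Q=P/K$ and $M=K/K'$, and let $C$ be the image of $C_P(H)$ in $Q$. Let $\mathfrak n$ be the two-sided ideal of $\Z[Q\Gamma]$ generated by the elements $\s(x-1)^{c+m}$, $x\in C$. It annihilates $M$ by \eqref{engel}.

Consider the right module $V=\Q[Q\Gamma]/\Q\mathfrak n$. Every $x\in C$ has finite order and acts unipotently on $V\s$, so it centralizes $V\s$. Let $Q_0$ be the kernel of $Q$ on $V$. By Lemma~\ref{cover}(a) and Proposition~\ref{rep}(a), $|Q/Q_0|$ is $(m,q)$-bounded. If $|C_P(F)|$ is coprime to $nq$, then Lemma~\ref{cover}(b) and Proposition~\ref{rep}(b) show that $F$ centralizes $Q/Q_0$, whence $|Q/Q_0|\le m$.

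For $y\in Q_0$ we have $y-1\in\Q\mathfrak n$. Let $e$ be the least positive integer such that $e(y-1)\in\mathfrak n$ for all $y\in Q_0$. It is determined by $q$, $c+m$, the groups $Q$ and $C$, and the automorphisms of $Q$ induced by $\f$ and by a generator of $H$. Since $|Q|$ is $(m,c,q)$-bounded, there are boundedly many possibilities for these data. So $e$ is $(m,c,q)$-bounded.

The group $Q_0$ centralizes $eM$, and \eqref{unip} applies to its action on $M/eM$. Hence the preimage $P_0$ of $Q_0$ in $P$ has $(m,c,q)$-bounded class modulo $K'$. By Hall's criterion, $P_0$ is the required subgroup.
\end{proof}

\paragraph{Completion of the proof of Theorem~\ref{main}.}
The Sylow subgroups $P$ of $F(G)$ with $C_P(F)=1$ have class less than $N$ by Theorem~\ref{kms}. There are at most $\log_2m$ other Sylow subgroups, and we apply Propositions~\ref{pgroup} and~\ref{small} to them. Together with Theorem~\ref{fit}, this gives two subgroups:

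\smallskip
(i) a characteristic subgroup $G_1$ of index at most $\alpha(m,c,q)$ and of class less than $N$;

(ii) a normal subgroup $G_2$ of index at most $\beta(m,q)$ and of class at most $\delta(m,c,q)$, whose index is $m$-bounded if $(m,nq)=1$.
\smallskip

\noindent The product of all the images of $G_2$ under $\operatorname{Aut}G$ is already a product of at most $\beta(m,q)$ of them. By Fitting's theorem it has $(m,c,q)$-bounded class. So we may assume that $G_2$ is characteristic. We may also assume that $\alpha,\beta,\delta$ are non-decreasing in each variable.

If $m\le c$, take $G_2$: its index is at most $\beta(m,q)$ and its class is at most $\delta(c,c,q)$. If $m>c$, take $G_1$: its index is at most $\alpha(m,m,q)$ and its class is less than $N$. This proves the first assertion.

Now let $(m,q)=1$. If $q<m$, then the index just obtained is $m$-bounded. If $m\le q$, then $(m,nq)=1$, because every prime divisor of $n$ exceeds $q$. In this case $G_2$ has $m$-bounded index and class at most $\delta(q,c,q)$. \qed

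\begin{thebibliography}{99}

\bibitem{bn} B.~Bruno and F.~Napolitani, A note on nilpotent-by-\v{C}ernikov groups, \emph{Glasgow Math. J.} \textbf{46} (2004), 211--215.

\bibitem{es} S.~Eberhard and P.~Shumyatsky, Probabilistically nilpotent groups of class two, arXiv:2108.02021.

\bibitem{eg} G.~Ercan and \.I.~\c{S}.~G\"ulo\u{g}lu, Frobenius groups of automorphisms with almost fixed point free kernel, arXiv:1807.08329.

\bibitem{gor} D.~Gorenstein, \emph{Finite Groups}, Harper and Row, New York, 1968.

\bibitem{hall} P.~Hall, Some sufficient conditions for a group to be nilpotent, \emph{Illinois J. Math.} \textbf{2} (1958), 787--801.

\bibitem{hart} B.~Hartley, A general Brauer--Fowler theorem and centralizers in locally finite groups, \emph{Pacific J. Math.} \textbf{152} (1992), 101--117.

\bibitem{iusa} V.~Iusa, On the nilpotency class of finite groups with a Frobenius group of automorphisms, arXiv:1806.05529.

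\bibitem{kh90} E.~I.~Khukhro, Groups and Lie rings admitting an almost regular automorphism of prime order, \emph{Mat. Sb.} \textbf{181} (1990), 1207--1219.

\bibitem{km13} E.~I.~Khukhro and N.~Yu.~Makarenko, Finite groups and Lie rings with a metacyclic Frobenius group of automorphisms, \emph{J. Algebra} \textbf{386} (2013), 77--104; arXiv:1301.3409.

\bibitem{km15} E.~I.~Khukhro and N.~Yu.~Makarenko, Finite $p$-groups with a Frobenius group of automorphisms whose kernel is a cyclic $p$-group, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 1837--1848; arXiv:1302.3499.

\bibitem{kms} E.~I.~Khukhro, N.~Yu.~Makarenko, and P.~Shumyatsky, Frobenius groups of automorphisms and their fixed points, \emph{Forum Math.} \textbf{26} (2014), 73--112; arXiv:1010.0343.

\bibitem{ms} N.~Yu.~Makarenko and P.~Shumyatsky, Frobenius groups as groups of automorphisms, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 3425--3436.

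\bibitem{row} P.~Rowley, Finite groups admitting a fixed-point-free automorphism group, \emph{J. Algebra} \textbf{174} (1995), 724--727.

\bibitem{wc} Y.~M.~Wang and Z.~M.~Chen, Solubility of finite groups admitting a coprime order operator group, \emph{Boll. Un. Mat. Ital. A} (7) \textbf{7} (1993), 325--331.

\end{thebibliography}

\end{document}
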